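\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,stmaryrd}
\title{A short proof, without symmetry, of Martinazzi's theorem on minimizers of the relaxed energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{D}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\cart}{\mathrm{cart}^{2,1}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dive}{div}

\begin{document}
\maketitle

\begin{abstract}
Martinazzi proved that for $n\ge2$ and small $\alpha$ the graph of the harmonic map with stereographic coordinate $\alpha(x+iy)^n$, together with a vertical part of multiplicity $n$ over the $z$-axis, uniquely minimizes the relaxed Dirichlet energy among $n$-axially symmetric Cartesian currents. We give a short direct proof, which consists in testing the competitor against one closed form and applying Hardy's inequality. The symmetry of the competitor is never used, so we obtain minimality among \emph{all} Cartesian currents, with a remainder term, for every $n\ge 2$ and $0\le\alpha\le 1/64$. The corresponding result for the energy of Bethuel, Brezis and Coron follows from the same estimate.
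\end{abstract}

\section{Introduction}

\subsection*{The relaxed energy of Bethuel, Brezis and Coron}

Let $B_\rho$ be the open ball of radius $\rho$ about the origin of $\R^3$. We write $p=(x,y,z)$, use cylindrical coordinates $(r,\theta,z)$, and set $e:=(0,0,1)$. To a map $u\in H^1(B_2,S^2)$ one associates the vector field
$$\D(u):=\big(u\cdot u_y\wedge u_z,\; u\cdot u_z\wedge u_x,\; u\cdot u_x\wedge u_y\big).$$
Suppose that the trace of $u$ lies in $H^1\cap C^0(\de B_2,S^2)$ and has degree $0$. For Lipschitz $\zeta:B_2\to\R$ put
$$\Lambda(u,\zeta):=\int_{B_2}\D(u)\cdot\nabla\zeta\,dp-\int_{\de B_2}\D(u)\cdot\nu\,\zeta\,d\mathcal H^2,$$
where $\D(u)\cdot\nu$ stands for the Jacobian of the trace. The relaxed energy of \cite{bbc} is
$$F(u,B_2):=\frac12\int_{B_2}|\nabla u|^2dp+4\pi\Sigma(u,B_2),\qquad
\Sigma(u,B_2):=\frac1{4\pi}\sup_{\|\nabla\zeta\|_\infty\le1}\Lambda(u,\zeta).$$
If $u$ is locally Lipschitz on $\overline B_2$ away from finitely many interior points $a_i$, of degrees $d_i$, then by \cite{bcl}
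\begin{equation}\label{points}
\Lambda(u,\zeta)=-4\pi\sum_i d_i\,\zeta(a_i),
\end{equation}
and $\Sigma(u,B_2)$ is the length of a minimal connection between these points.

\subsection*{The relaxed energy of Giaquinta, Modica and Sou\v cek}

In the approach of \cite{gms,GMS2} the connection is part of the unknown. The class $\cart(B_2,S^2)$ consists of the currents
$$T=\G(u)+L\times\cur{S^2}\qquad\text{such that}\qquad \de T=0\ \text{ in }B_2\times S^2.$$
Here $\G(u)$ is integration over the graph of a map $u\in H^1(B_2,S^2)$, and $L$ is an integer multiplicity rectifiable $1$-current in $B_2$, with mass $\mass(L)$ and mass measure $\|L\|$. The energy of $T$ is
$$\En(T,B_2):=\frac12\int_{B_2}|\nabla u|^2dp+4\pi\mass(L).$$
The current $T$ is called $n$-axially symmetric if $u=(\cos n\theta\sin\varphi,\sin n\theta\sin\varphi,\cos\varphi)$ with $\varphi=\varphi(r,z)$, and $L$ is carried by the $z$-axis with multiplicities in $n\mathbb Z$.

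\subsection*{The regularity of minimizers and Martinazzi's example}

A basic question in the regularity theory for $\En$ is whether a minimizer with non-constant $u$ can have a vertical part. For minimizers in the $1$-axially symmetric class, Hardt, Lin and Poon \cite{hlp} excluded this by a dipole construction, and deduced that the singularities are isolated. Martinazzi \cite{mar} showed that the answer changes for $n\ge2$. Isolatedness of the singularities of symmetric minimizers has nevertheless been extended to $n\ge2$, in a recent preprint of Dai, Wang and Wang \cite{dww}.

The example of \cite{mar} is the following. Let $\Pi(q)=(q_1+iq_2)/(1+q_3)$ be the stereographic projection of $S^2$, and define
\begin{equation}\label{defT0}
T_0:=\G(u_0)+L_0\times\cur{S^2},\qquad u_0:=\Pi^{-1}\big(\alpha(x+iy)^n\big),\qquad L_0:=-n\cur{z\text{-axis}}\res B_2.
\end{equation}
The orientation of the axis will play no role. Theorem 1 of \cite{mar} provides, for each $n\ge2$, a number $\alpha_0\in(0,1/4]$ such that for $0\le\alpha\le\alpha_0$ the current $T_0$ is the unique minimizer of $\En$ among the $n$-axially symmetric currents that agree with it over $B_2\setminus\overline B_1$. This is contained in the next statement.

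\begin{trm}\label{trm1}
Let $n\ge2$ and $0\le\alpha\le\frac1{64}$. Every $T=\G(u)+L\times\cur{S^2}\in\cart(B_2,S^2)$ that agrees with $T_0$ on $(B_2\setminus\overline B_1)\times S^2$ satisfies
\begin{equation}\label{main}
\En(T,B_2)-\En(T_0,B_2)\ge\frac1{64}\int_{B_1}r^2|\nabla(u-u_0)|^2dp+\frac\pi2\int_{\overline B_1}r^2\,d\|L\|.
\end{equation}
Moreover $\En(T,B_2)>\En(T_0,B_2)$ unless $T=T_0$.
\end{trm}

The proof in \cite{mar} argues by contradiction on a carefully chosen horizontal slice. It relies on structure results adapted from \cite{hlp}, a monotonicity argument from \cite{gms}, Hardy space regularity, and the explicit solution of a constrained one-dimensional variational problem. None of these is needed here.

Instead we subtract $u_0$ from the competitor and project back to the sphere, which reduces the problem to one with constant background. Since $u_0-e=O(r^2)$, this costs only a factor $1-cr^2$ in the energy density. For small $c$, the axis is still a shortest path between the poles of $B_1$ when length is weighted by this factor, and an explicit function calibrates it. For $n=1$ the factor would be $1-cr$, and the axis would not be a shortest path for any $c>0$.

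The individual tools are well known. Bounding the energy from below by testing $\D(u)$ against a Lipschitz function is the method of Brezis, Coron and Lieb \cite{bcl}; for weighted energies and the associated distances see Millot \cite{millot}. Expanding the energy about a sphere-valued harmonic map and absorbing the zero-order term by a Hardy-type inequality is a classical way to prove minimality, see J\"ager and Kaul \cite{jk} and \cite[Section 5]{insz}. What we add is their combination through the map $\Phi$ in \eqref{Phi}.

\subsection*{Statement in terms of the $F$ energy}

Let $\alpha>0$. As in \cite{mar}, the vertical part of $T_0$ outside $B_1$ can be traded for two point singularities by setting
$$\tilde u_0:=\begin{cases}\Pi^{-1}\big(\alpha(|z|-1)^{2n}r^{-n}\exp(in\theta)\big)&\text{if } r<|z|-1,\\ u_0&\text{elsewhere in }B_2.\end{cases}$$

\begin{trm}\label{trm2}
Let $n\ge2$ and $0<\alpha\le\frac1{64}$. Then $\Sigma(\tilde u_0,B_2)=2n$, and every $u\in H^1(B_2,S^2)$ with $u=\tilde u_0$ in $B_2\setminus B_1$ satisfies
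$$F(u,B_2)-F(\tilde u_0,B_2)\ge\frac1{64}\int_{B_1}r^2|\nabla(u-\tilde u_0)|^2dp.$$
In particular $\tilde u_0$ is the only minimizer of $F$ among such maps.
\end{trm}

Theorem 2 of \cite{mar} gives minimality among $n$-axially symmetric maps. The abstract of the revised version of that paper is worded without this restriction, but its theorems and proofs use it, and we know of no earlier proof in the unrestricted class. Note that the singularities of $\tilde u_0$ lie on $\de B_1$, so Theorem \ref{trm2} says nothing about whether minimizers of $F$ can have interior singularities.

\subsection*{Some notation and formulas}

From now on $n\ge2$ and $0\le\alpha\le\frac1{64}$. Let $\omega$ be the area form of $S^2$, so that $\int_{S^2}\omega=4\pi$. For an $S^2$-valued $H^1$ map $v$ and a smooth function $\xi$,
\begin{equation}\label{Dv}
d\xi\wedge v^*\omega=\D(v)\cdot\nabla\xi\,dp,\qquad |\D(v)|\le\tfrac12|\nabla v|^2.
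\end{equation}
For the inequality, rotate the coordinates so that $\D(v)$ is vertical at the given point; then $|\D(v)|\le|v_x||v_y|$.

The map $u_0$ is conformal in $(x,y)$ and independent of $z$, so it is harmonic: $-\Delta u_0=|\nabla u_0|^2u_0$. In $\overline B_1$ we have
\begin{equation}\label{u0}
|u_0-e|=\frac{2\alpha r^n}{\sqrt{1+\alpha^2r^{2n}}}\le\frac{r^2}{32},\qquad
|\nabla u_0|^2=\frac{8n^2\alpha^2r^{2n-2}}{(1+\alpha^2r^{2n})^2}\le 8n^2\alpha^2r^{2n-2}.
\end{equation}
The first of these bounds is the only place where $n\ge2$ is needed. Fix $\rho\in(1,2)$ such that $|u_0-e|<1$ in $B_\rho$, and define
\begin{equation}\label{Phi}
\Phi:B_\rho\times S^2\to S^2,\qquad \Phi(p,q):=\frac{q-(u_0(p)-e)}{|q-(u_0(p)-e)|}.
\end{equation}
Then $\Phi(p,u_0(p))=e$. Multiplying $u_0(p)-e$ by $t\in[0,1]$ gives a smooth homotopy from the projection $(p,q)\mapsto q$ to $\Phi$. In particular each $\Phi(p,\cdot)$ has degree $1$.

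Finally, the calibrating function is $\xi:=z(1-r^2/4)$. In $\overline B_1$ we have $z^2\le1-r^2$, hence
$$|\nabla\xi|^2=\Big(1-\frac{r^2}4\Big)^2+\frac{r^2z^2}4\le 1-\frac{r^2}4-\frac{3r^4}{16}\le\Big(1-\frac{r^2}8\Big)^2.$$
Thus
\begin{equation}\label{xi}
\xi(\pm e)=\pm1,\qquad |\nabla\xi|\le1-\frac{r^2}8\quad\text{in }\overline B_1.
\end{equation}

\section{Proof of Theorem \ref{trm1}}

Let $T$ be as in the statement. The graph part of a current has no mass over a Lebesgue null subset of $B_2$, while the vertical part is concentrated over such a set. Hence $u=u_0$ and $L=L_0$ outside $\overline B_1$. In $B_1$ we set
\begin{equation}\label{vw}
w:=u-u_0\in H^1_0(B_1,\R^3),\qquad v:=\Phi(\cdot,u)=\frac{e+w}{|e+w|}\in H^1(B_1,S^2).
\end{equation}

\subsection*{A preliminary lemma}

\begin{lemma}\label{lemma1}
We have
\begin{equation}\label{top}
8\pi n\le\int_{B_1}|\D(v)\cdot\nabla\xi|\,dp+4\pi\int_{\overline B_1}\Big(1-\frac{r^2}8\Big)d\|L\|.
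\end{equation}
\end{lemma}

\begin{proof}
The current $T-T_0$ has no boundary and is supported in $\overline B_1\times S^2$. It therefore vanishes on the form
$$\eta:=d\xi\wedge\Phi^*\omega=d(\xi\,\Phi^*\omega),$$
which is smooth and exact in a neighbourhood of that compact set. So $T$ and $T_0$, restricted to $\overline B_1\times S^2$, take the same value on $\eta$.

On the graph of $u$ the form $\eta$ pulls back to $d\xi\wedge v^*\omega$, and on the graph of $u_0$ it pulls back to $0$. On the vertical parts, $d\xi$ annihilates vectors tangent to the fibres $\{p\}\times S^2$, and $\Phi^*\omega$ has integral $4\pi$ over each fibre. We obtain
$$\int_{B_1}\D(v)\cdot\nabla\xi\,dp+4\pi(L\res\overline B_1)(d\xi)=4\pi(L_0\res\overline B_1)(d\xi).$$
The right-hand side has absolute value $4\pi n(\xi(e)-\xi(-e))=8\pi n$, and \eqref{top} follows from \eqref{xi}.
\end{proof}

\subsection*{Strategy of the proof}

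It remains to bound the first integral in \eqref{top} by the excess of Dirichlet energy.

\begin{prop}\label{key}
Let $u\in H^1(B_1,S^2)$ have the same trace as $u_0$, and define $w$ and $v$ by \eqref{vw}. Then
\begin{equation}\label{keyineq}
\frac12\int_{B_1}\big(|\nabla u|^2-|\nabla u_0|^2\big)dp\ge\int_{B_1}|\D(v)\cdot\nabla\xi|\,dp+\frac1{64}\int_{B_1}r^2|\nabla w|^2dp.
\end{equation}
\end{prop}

Let us first see that this gives the theorem. Since $\|L_0\|(\overline B_1)=2n$,
$$\En(T,B_2)-\En(T_0,B_2)=\frac12\int_{B_1}\big(|\nabla u|^2-|\nabla u_0|^2\big)dp+4\pi\|L\|(\overline B_1)-8\pi n,$$
and inserting \eqref{top} and \eqref{keyineq} yields \eqref{main}.

If $\En(T,B_2)\le\En(T_0,B_2)$, both integrals in \eqref{main} vanish. Then $u=u_0$, and $L$ is carried by the $z$-axis. As $u_0$ is smooth, $\de T=0$ reduces to $\de L=0$ in $B_2$, so $L$ has constant multiplicity along the axis. Since $L=L_0$ outside $\overline B_1$, we conclude that $T=T_0$.

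\subsection*{The energy estimates}

\begin{proof}[Proof of Proposition \ref{key}]
All integrals are over $B_1$.

\medskip
\noindent\emph{Step 1.} From $|u|=|u_0|=1$ we get $2u_0\cdot w=-|w|^2$. Testing the equation of $u_0$ with $w$ gives $2\int\nabla u_0\cdot\nabla w=-\int|\nabla u_0|^2|w|^2$, that is,
$$\int\big(|\nabla u|^2-|\nabla u_0|^2\big)=\int|\nabla w|^2-\int|\nabla u_0|^2|w|^2.$$
Since $\dive\big(r^{2n-2}(x,y,0)\big)=2nr^{2n-2}$ and $w\in H^1_0$, integration by parts gives
$$n\int r^{2n-2}|w|^2=-\int r^{2n-1}w\cdot\de_rw\le\Big(\int r^{2n-2}|w|^2\Big)^{1/2}\Big(\int r^{2n}|\nabla w|^2\Big)^{1/2}.$$
This is Hardy's inequality $n^2\int r^{2n-2}|w|^2\le\int r^{2n}|\nabla w|^2$. By \eqref{u0} it implies $\int|\nabla u_0|^2|w|^2\le8\alpha^2\int r^{2n}|\nabla w|^2$. As $8\alpha^2r^{2n}\le r^2/32$,
\begin{equation}\label{step1}
\frac12\int\big(|\nabla u|^2-|\nabla u_0|^2\big)\ge\frac12\int\Big(1-\frac{r^2}{32}\Big)|\nabla w|^2.
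\end{equation}

\medskip
\noindent\emph{Step 2.} By \eqref{u0} we have $|e+w|=|u-(u_0-e)|\ge1-r^2/32$, so
$$|\nabla v|^2\le\frac{|\nabla w|^2}{|e+w|^2}\le\frac{|\nabla w|^2}{1-r^2/16}.$$
By \eqref{xi} we have $|\nabla\xi|\le(1-r^2/16)^2$. Together with \eqref{Dv} this gives, almost everywhere,
\begin{equation}\label{step2}
|\D(v)\cdot\nabla\xi|\le\frac12\Big(1-\frac{r^2}{16}\Big)|\nabla w|^2.
\end{equation}
Subtracting the integral of \eqref{step2} from \eqref{step1} gives \eqref{keyineq}. This also completes the proof of Theorem \ref{trm1}.
\end{proof}

\section{Proof of Theorem \ref{trm2}}

\emph{Step 1.} We first compute $\Sigma(\tilde u_0,B_2)$. The map $\tilde u_0$ is locally Lipschitz on $\overline B_2\setminus\{\pm e\}$. On each horizontal disc $\{r<|z|-1\}$ it is conformal, covers $S^2$ at most $n$ times, and satisfies $|\de_z\tilde u_0|\le 2n/(|z|-1)$. Hence $\tilde u_0\in H^1(B_2,S^2)$.

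The value $-e$ is attained only on $\{r=0,\ |z|>1\}$, and near this set $1/\overline{\Pi\circ\tilde u_0}$ is a positive multiple of $(x+iy)^n$. So the degree of $\tilde u_0$ at $e$ is $n$ or $-n$. Since $\tilde u_0$ is even in $z$, the degree at $-e$ is the opposite one, and the degree on $\de B_2$ is $0$. By \eqref{points} there is $\sigma\in\{1,-1\}$ such that
$$\Lambda(\tilde u_0,\zeta)=4\pi n\sigma\big(\zeta(e)-\zeta(-e)\big)\qquad\text{for all Lipschitz }\zeta.$$
Thus $\Sigma(\tilde u_0,B_2)=2n$. By \eqref{xi} the supremum is attained at $\zeta_0:=\sigma\,\xi\circ P$, where $P$ is the nearest point projection onto $\overline B_1$.

\medskip
\noindent\emph{Step 2.} Let $u$ be as in the statement. Since $\tilde u_0=u_0$ in $B_1$, we can define $w$ and $v$ by \eqref{vw}. We claim that
\begin{equation}\label{null}
\int_{B_1}\big(\D(u)-\D(u_0)\big)\cdot\nabla\xi\,dp=\int_{B_1}\D(v)\cdot\nabla\xi\,dp.
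\end{equation}
This is an instance of the standard invariance of $\dive\D$ under smooth deformations of the fibres (for rotations, see e.g.\ \cite[Section 4]{ziener}), and we include the proof.

Since $\Phi$ is homotopic to the projection onto $S^2$, there is a smooth $1$-form $\beta$ on $B_\rho\times S^2$ with $\Phi^*\omega-\omega=d\beta$. Extend $\beta$ smoothly to $B_\rho\times\R^3$ so that it vanishes for $|q|\ge2$, and consider
$$N(g):=\int_{B_1}d\xi\wedge(\mathrm{id},g)^*d\beta,\qquad g\in H^1(B_1,\R^3).$$
By Stokes' theorem $N$ is constant on $u_0+C_c^\infty(B_1,\R^3)$. It is also continuous on $H^1$, because its integrand is a polynomial of degree at most $2$ in $\nabla g$ whose coefficients are bounded continuous functions of $(p,g)$. Hence $N(u)=N(u_0)$. By \eqref{Dv},
$$N(u)=\int_{B_1}\big(\D(v)-\D(u)\big)\cdot\nabla\xi\,dp,\qquad N(u_0)=-\int_{B_1}\D(u_0)\cdot\nabla\xi\,dp,$$
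and \eqref{null} follows.

\medskip
\noindent\emph{Step 3.} The maps $u$ and $\tilde u_0$ agree outside $B_1$, so \eqref{null} gives
$$4\pi\Sigma(u,B_2)\ge\Lambda(u,\zeta_0)=4\pi\Sigma(\tilde u_0,B_2)+\sigma\int_{B_1}\D(v)\cdot\nabla\xi\,dp.$$
Adding \eqref{keyineq} proves the inequality of Theorem \ref{trm2}. Its right-hand side vanishes only if $u=\tilde u_0$. \hfill$\square$

\end{document}
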